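# Superfluid to density-wave transition of lattice bosons in a cavity: mean-field theory and its first quantum correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the superfluid to charge-density-wave transition of the Bose-Hubbard model with cavity-mediated interactions, at half-integer filling and strong onsite repulsion. We first solve the mean-field theory analytically. A stable supersolid always separates the two phases at small tunneling, so the first-order line reported by Himbert *et al.* [arXiv:1902.05801] does not extend to this regime. We then prove matching upper and lower bounds on the ground-state energy of the quantum model to first order in the inverse coordination number $1/z$. For large $z$, quantum fluctuations make the transition first order below a tunneling rate $t_1\propto U_0z^{-3/2}$. Above $t_1$ a supersolid region opens, which is unstable to density fluctuations up to a second threshold $t_2$ and stable beyond it. We obtain both thresholds and the phase boundaries in closed form.

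## I. Introduction

In the Bose-Hubbard model, tunneling at rate $t$ competes with an onsite repulsion $U_0$ [1]. An optical cavity adds an infinite-range interaction of strength $U_\infty$, which favours a checkerboard density. The superfluid (SF) can then turn into an incompressible charge-density wave (CDW) or into a supersolid (SS), and both have been observed [2].

Theory disagrees on how the SF becomes a CDW at half-integer filling. The mean-field study of Dogra *et al.* finds an intermediate SS and continuous transitions [3]. Himbert *et al.* treat the same mean-field model numerically and find, at small tunneling, a direct first-order transition ending at a tricritical point [4]. The quantum Monte Carlo (QMC) study of Flottat *et al.* sees a direct transition but leaves its order undetermined. At density $1/2$ it finds phase separation (PS) in place of a stable SS [5].

Recent work includes QMC at unit filling [6] and a variational treatment of short-range fluctuations [7]. Without the cavity, mean-field theory has been proved to give the leading term of the energy at large coordination number $z$ [8]. To our knowledge none of these results decides the question above.

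Here we decide it exactly within mean-field theory at small tunneling (Theorem 1), and asymptotically for the quantum model at large $z$ (Theorems 2 and 3). The leading energy does not depend on the population imbalance at the transition. The order is therefore set by two small terms of opposite sign, of size $(zt/U_0)^2$ and $1/z$. That fluctuations can lift such a degeneracy is familiar from spin-wave studies of lattice bosons [9], and a $1/d$ expansion has been applied to the order of Dicke-Ising transitions [10]. Our main technical result is a rigorous lower bound that is sharp at order $1/z$.

Section II defines the model. Section III solves the mean-field theory, and Sec. IV derives the quantum phase diagram and compares it with the literature. Section V concludes. The appendices prove the energy bounds.

## II. Lattice bosons with cavity-mediated interactions

### A. Hamiltonian and ensembles

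We take the periodic hypercubic lattice with $K=L^d$ sites, $L\ge4$ even, and $z=2d$. The Hamiltonian is

$$
H=-t\sum_{\langle ij\rangle}(a_i^\dagger a_j+a_j^\dagger a_i)+\frac{U_0}{2}\sum_i\hat n_i(\hat n_i-1)-KU_\infty\Phi^2,\qquad \Phi=\frac1K\sum_i(-1)^i\hat n_i .
$$

Fix an integer $n\ge0$ and the density $\rho=n+\frac12$. We measure energies in units of $J=(n+1)zt$ and set

$$
\nu=\frac1{n+1},\qquad u=\frac J{U_0},\qquad g=\frac{U_\infty}{J},
$$

$$
b=\sqrt\nu\,a,\qquad s=\hat n-\rho,\qquad W=\tfrac12(\hat n-n)(\hat n-n-1).
$$

Let $\Gamma$ be the adjacency matrix divided by $z$. Up to a constant, and with the chemical potential $\mu$ measured from $nU_0$, the grand-canonical Hamiltonian is

$$
H=-b^\dagger\Gamma b+\sum_i\Big(\frac{W_i}{u}-\mu s_i\Big)-gK\Phi^2 . \tag{1}
$$

We assume $0<g\le2$ and $u$ small. The operator $W$ vanishes on $\mathcal T=\mathrm{span}\{|n\rangle,|n+1\rangle\}$ and is at least 1 on its complement. The value $u=0$ denotes the hard-core model, restricted to $\mathcal T$.

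Let $H(h)$ be Eq. (1) with the last term replaced by $-hK\Phi$. As $L\to\infty$, its ground-state energy per site is $e(\mu,h)$ in the grand-canonical ensemble, and $\hat e(m,h)$ at $\mu=0$ and fixed density $\rho+m$. We use the standard facts that these limits exist, that $\hat e$ is convex in $m$, and that $e(\mu,h)=\min_m[\hat e(m,h)-\mu m]$ [11].

The approximating-Hamiltonian method [12] gives the energies per site of the cavity model (Appendix A):

$$
E_{\rm gc}(\mu)=\min_h\Big[e(\mu,h)+\frac{h^2}{4g}\Big],\qquad E_{\rm can}=\min_h\Big[\hat e(0,h)+\frac{h^2}{4g}\Big]. \tag{2}
$$

The squared imbalance $\theta^2$ is any limit point of $4\langle\Phi^2\rangle$ in ground states. It is nondecreasing in $g$, and it lies between the extreme values of $(h/g)^2$ over the minimizers in Eq. (2).

### B. Product states and the hard-core limit

For one-site states $\sigma$ (even site) and $\sigma'$ (odd site), define

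$$
F(\sigma,\sigma')=\tfrac12\Big\langle \frac Wu-(\mu+h)s\Big\rangle_\sigma+\tfrac12\Big\langle \frac Wu-(\mu-h)s\Big\rangle_{\sigma'}-\mathrm{Re}\,\langle b\rangle_\sigma^*\langle b\rangle_{\sigma'} .
$$

In any product state, $\langle H(h)\rangle/K$ is the average of $F$ over bonds. The mean-field energy is thus $e_{\rm mf}(\mu,h)=\min F$, with no assumption of periodicity.

For such a pair we put $\theta=\langle s\rangle_\sigma-\langle s\rangle_{\sigma'}$. The mean-field functional of the cavity model is $\mathcal F=F|_{h=0}-g\theta^2/4$, and

$$
F+\frac{h^2}{4g}=\mathcal F+\frac{(h-g\theta)^2}{4g}. \tag{3}
$$

Since $s^2=2W+\frac14$, for bounded $\mu,h$ and small $u$ we have

$$
F,\ \mathcal F\ \ge\ \frac{\langle W\rangle_\sigma+\langle W\rangle_{\sigma'}}{4u}-C . \tag{4}
$$

Here and below, $C$ and $c$ are positive constants that do not depend on $u$, $z$ or $L$.

At $u=\mu=0$, use Bloch vectors $r=(r_\perp,Z)$ with $\langle b\rangle=r_\perp/2$ and $\langle s\rangle=Z/2$. Then

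$$
8F=|r_\perp-r'_\perp|^2-|r|^2-|r'|^2+(Z-h)^2+(Z'+h)^2-2h^2 . \tag{5}
$$

The minimizers are pure, with $r_\perp=r'_\perp$ and $Z=-Z'=h/\omega$, where $\omega=\max(1,|h|)$. Each is the ground state, with gap $\omega$, of its local mean-field Hamiltonian. We write $x_h=\min(h^2,1)$.

On pure pairs with $r_\perp=r'_\perp$ and $Z'=-Z$, one finds $\mathcal F=-\frac14-\frac14(g-1)\theta^2$. At $g=1$, every imbalance between 0 and 1 has the same energy.

## III. Mean-field analysis

### A. Landau function

Replace a one-site state by the vector whose amplitudes are the square roots of its number distribution. This preserves the diagonal terms and does not decrease $|\langle b\rangle|$. It therefore suffices to consider real vectors

$$
\sqrt{1-\|\xi\|^2}\;p(\vartheta)+\xi,\qquad \xi\perp\mathcal T,
$$

where $p(\vartheta)=p_\uparrow|n+1\rangle+p_\downarrow|n\rangle$ has Bloch vector $(X,0,Z)=(\cos\vartheta,0,\sin\vartheta)$. Primes refer to the odd site.

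By Eq. (4), states of bounded energy have $\langle\xi|W|\xi\rangle=O(u)$. In the norm defined by $W$, all terms of $\mathcal F$ other than $W/u$ are analytic near $\xi=\xi'=0$. For small $u$, $\mathcal F$ is hence strictly convex there. By the implicit function theorem its minimizer is analytic in all parameters, including at $u=0$. To leading order,

$$
\xi=\frac{uX'}2\Big(\sqrt{1+\nu}\,p_\uparrow|n+2\rangle+\sqrt{1-\nu}\,p_\downarrow|n-1\rangle\Big).
$$

Write $O(k)$ for terms of order at least $k$ in $(u,\mu,g-1)$. Eliminating $\xi$ and $\xi'$ gives

$$
\mathcal F=-\frac{XX'}4-\frac g{16}(Z-Z')^2-\frac\mu4(Z+Z')-\frac u8\big[(1+\nu Z)X'^2+(1+\nu Z')X^2\big]+u^2F_2+O(3).
$$

Set the even and odd angles to $\vartheta+\tau$ and $-\vartheta+\tau$, and let $x=\sin^2\vartheta$. At zeroth order $\mathcal F=-\frac14+\frac14(1+x)\sin^2\tau$. The minimum at $\tau=0$ is nondegenerate uniformly in $\vartheta$, so $\tau$ can also be eliminated analytically. The term linear in $\tau$ is

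$$
-\tfrac12\tau\cos\vartheta\,\big[\mu+\tfrac12u\nu(1+x)\big]+\tau\,O(2).
$$

The coefficient $F_2$ is needed only at $\tau=0$. It has three contributions:

- the normalization of the states gives $(1-x)^2/8$;
- the product of the first-order changes of $\langle b\rangle$ on the two sites gives $-(1-x)(1-\nu^2x)/4$;
- the change $u^2Z(1-x)/2$ of $\theta$ gives $-x(1-x)/4$.

Their sum is $F_2=-(1-x)[1+(3-2\nu^2)x]/8$.

Sublattice exchange and the gauge transformation $b\to-b$ make the reduced functional even about $\vartheta=0$ and about $\vartheta=\pi/2$. It is therefore an analytic function of $x\in[0,1]$:

$$
\begin{aligned}
f(x,\mu)={}&-\frac14-\frac u4-\frac{u^2}8-\frac x4\big[g-1-u+(1-\nu^2)u^2\big]+\frac{3-2\nu^2}{8}u^2x^2\\
&-\frac{1-x}{4(1+x)}\Big[\mu+\frac{u\nu}2(1+x)\Big]^2+O(3).
\end{aligned}\tag{6}
$$

By analyticity the remainder can be differentiated. The same symmetries give $\theta=\sin\vartheta\,[1+O(1)]$, and $\langle b\rangle=\frac12\cos\vartheta\,[1+O(1)]$ on both sublattices, where $O(1)$ means first order as defined above. Thus $x=0$ is the SF, $0<x<1$ is the SS, and $x=1$ is the CDW.

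At $x=1$ the pair is exactly $|n+1\rangle,|n\rangle$. The excess density $m=-\partial_\mu f$ therefore contains a factor $1-x$:

$$
m=(1-x)\Big\{\frac{\mu+u\nu(1+x)/2}{2(1+x)}+O(2)\Big\}. \tag{7}
$$

The braces vanish at an analytic function $\mu(x)=-u\nu(1+x)/2+O(2)$.

### B. Transition from superfluid to density wave

**Theorem 1.** *For each $n$ there is $u_0>0$ such that the following holds for $0<u<u_0$ and $|g-1|\le2u$. The mean-field ground state at density $n+\frac12$ is SF for $g\le g_-$, SS for $g_-<g<g_+$, and CDW for $g\ge g_+$, where*

$$
g_-=1+u-(1-\nu^2)u^2+O(u^3),\qquad g_+=1+u+(2-\nu^2)u^2+O(u^3).
$$

*The order parameters are continuous in $g$. For every such $g$, this state is also a grand-canonical ground state at a suitable $\mu$.*

*Proof.* Let $f_0(x)=f(x,\mu(x))$. Equation (6) gives

$$
f_0''=\tfrac14(3-2\nu^2)u^2+O(u^3)>0,\qquad \partial_g f_0'=-\tfrac14+O(u)<0 .
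$$

Hence $f_0$ has a unique minimizer $x_0\in[0,1]$, which is continuous and nondecreasing in $g$. It leaves 0 when $f_0'(0)=0$ and reaches 1 when $f_0'(1)=0$. These two equations give $g_-$ and $g_+$.

Integrating Eq. (7) in $\mu$ gives

$$
f(x,\mu)=f_0(x)-(1-x)\Big[\frac1{4(1+x)}+O(u)\Big](\mu-\mu(x))^2 .
$$

Moreover $\mu(x_0)-\mu(x)=(x-x_0)[u\nu/2+O(u^2)]$. Therefore

$$
f(x,\mu(x_0))-f_0(x_0)\ge(x-x_0)^2u^2\Big[\frac{6-5\nu^2}{16}-O(u)\Big].
$$

So $x_0$ is the unique grand-canonical minimizer at $\mu(x_0)$. It has $m=0$, so it also minimizes the energy at fixed density $\rho$. ∎

Mean-field theory depends on the lattice only through $zt$, so Theorem 1 applies to the two-dimensional problem of Refs. [3,4]. It supplies an analytic SF-SS boundary, which Ref. [4] obtained only numerically. It also shows that no first-order line or PS region reaches $t=0$ at this filling, in agreement with Ref. [3].

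At $\rho=1/2$ the SS window has width $(zt/U_0)^3$ in $U_\infty/U_0$, to leading order. This is about $10^{-3}$ at the tricritical point $U_\infty\approx0.1U_0$ reported in Ref. [4], which suggests that the window was not resolved there.

## IV. Quantum ground-state phase diagram

### A. Energy to order 1/z

Second-order perturbation theory around the minimizer of Eq. (5) suggests an energy correction $-(1+x_h)^2/(16\omega z)$. A spin-wave treatment of hard-core bosons in a staggered potential was given in Ref. [13]. The next two statements, proved in Appendices B and C, make the correction rigorous. The thermodynamic limit is always taken first.

**Proposition 1.** *Fix $h_0$. As $z\to\infty$, $u\to0$ and $\mu\to0$, at any relative rates and uniformly in $|h|\le h_0$,*

$$
e(\mu,h)\ge e_{\rm mf}(\mu,h)-\frac{(1+x_h)^2}{16\,\omega z}-o(1/z).
$$

**Proposition 2.** *Let $z\to\infty$ and $(u,\mu,g-1)\to0$. Uniformly in $x\in[0,1]$, there is a state whose energy per site, with the cavity term evaluated as $-g\langle\Phi\rangle^2$, is*

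$$
f(x,\mu)-\frac{(1+x)^2}{16z}+o(1/z).
$$

*Its excess density differs from Eq. (7) by $o(1/z)$.*

To combine these bounds with Eq. (6), define

$$
w=u^2+\frac1z,\qquad \Delta=g-1-u+(1-\nu^2)u^2+\frac1{2z},\qquad \Lambda=(3-2\nu^2)u^2-\frac1{2z},
$$

and, with $e_*=-\frac14-\frac u4-\frac{u^2}8-\frac1{16z}$,

$$
\ell(x)=e_*-\frac\Delta4x+\frac\Lambda8x^2,\qquad \ell(x,\mu)=\ell(x)-\frac{1-x}{4(1+x)}\Big[\mu+\frac{u\nu}2(1+x)\Big]^2 .
$$

**Theorem 2.** *Let $w\to0$ with $\Delta=O(w)$ and $\mu=O(u)$. Then*

$$
E_{\rm can}=\min_{0\le x\le1}\ell(x)+o(w),\qquad E_{\rm gc}(\mu)=\min_{0\le x\le1}\ell(x,\mu)+o(w).
$$

*Every minimizer $h$ in Eq. (2) has $(h/g)^2=x_h+o(1)$, and the corresponding function $\ell$ is within $o(w)$ of its minimum at $x_h$.*

*Proof.* Equation (6) gives $f(x,\mu)-(1+x)^2/16z=\ell(x,\mu)+o(w)$. The grand-canonical upper bound follows from Proposition 2, with $h=2g\langle\Phi\rangle$ in Eq. (2).

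For the canonical upper bound, use the trial state at $\mu(x)$, whose excess density is $o(1/z)$. Since $\hat e$ is convex in $m$ and $\hat e(\pm\frac12,h)\le0$, correcting the density costs $o(1/z)$.

For the lower bounds, the minimizing fields are bounded (Appendix A). Proposition 1 and Eq. (3) give

$$
e(\mu,h)+\frac{h^2}{4g}\ge\min_{\sigma,\sigma'}\Big[\mathcal F+\frac{(h-g\theta)^2}{4g}\Big]-\frac{(1+x_h)^2}{16z}-o(w).
$$

We use this at a minimizer $h$ of Eq. (2). In the canonical case we choose $\mu=-u\nu(1+x_h)/2$ and use $\hat e(0,h)\ge e(\mu,h)$. In both cases the left side is at most $e_*+O(w)$, by the upper bounds.

All pairs satisfy $\mathcal F\ge e_*-O(w)$. The optimal pair therefore has $\mathcal F=e_*+O(w)$ and $h-g\theta=O(\sqrt w)$. Its parameters $\xi,\xi',\tau$ tend to zero, so $h^2$ and $x_h$ both equal its parameter $x$ up to $o(1)$.

Finally, $\mathcal F\ge f(x,\mu)$, and $f(\cdot,\mu)$ has Lipschitz constant $O(w)$. The right side is thus at least $\ell(x_h,\mu)-o(w)$. In the canonical case $\ell(x_h,\mu)=\ell(x_h)$ by the choice of $\mu$. ∎

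The same estimates determine the phase coherence between neighbours. Comparing the energies at $u$ and $2u$, which are both $-\frac14+o(1)$, shows that the lattice average of $\langle W_i\rangle/u$ is $o(1)$. The kinetic energy then gives the bond average

$$
\mathrm{Re}\langle a_i^\dagger a_j\rangle=\tfrac14(n+1)(1-\theta^2)+o(1). \tag{8}
$$

In the quantum model we accordingly use the labels SF, SS and CDW for $\theta^2\to0$, for a limit in $(0,1)$, and for $\theta^2\to1$.

### B. Phases and their stability at fixed density

**Theorem 3.** *Let $z\to\infty$ and $u\to0$ with $zu^2\to\kappa\in[0,\infty]$. Set*

$$
\kappa_1=\frac1{6-4\nu^2},\qquad \kappa_2=\frac1{6-5\nu^2}.
$$

*(a) If $\kappa<\kappa_1$, then for all sufficiently large $z$ the canonical ground state has a first-order transition at*

$$
g_c=1+u+\frac{u^2}2-\frac3{4z}+o(w).
$$

*Uniformly in $g$, $\theta^2=o(1)$ for $g<g_c$ and $\theta^2\ge1-o(1)$ for $g>g_c$. This includes the hard-core model.*

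*(b) If $\kappa>\kappa_1$ and $\Delta=O(w)$, then $\theta^2=\min\{1,\max\{0,\Delta/\Lambda\}\}+o(1)$. The SS region is*

$$
1+u-(1-\nu^2)u^2-\frac1{2z}<g<1+u+(2-\nu^2)u^2-\frac1z,
$$

*up to $o(w)$.*

*(c) In case (b), let $x_0=\Delta/\Lambda$ converge to a point of $(0,1)$. If $\kappa<\kappa_2$, then $E_{\rm can}-E_{\rm gc}(\mu)\ge cu^2$ for every $\mu$, so the grand-canonical density jumps across $\rho$. If $\kappa>\kappa_2$, the grand-canonical ground state at $\mu_0=-u\nu(1+x_0)/2$ has $\theta^2=x_0+o(1)$, density $\rho+o(u)$ and energy $E_{\rm can}+o(w)$.*

*Proof.* (a) Here $\Lambda\le-cw$, and

$$
\ell(x)=(1-x)\ell(0)+x\,\ell(1)+\tfrac18|\Lambda|\,x(1-x).
$$

By Theorem 2, all minimizing fields satisfy $x_h(1-x_h)=o(1)$, uniformly for $\Delta=O(w)$. The sign of $\ell(1)-\ell(0)=(\Lambda-2\Delta)/8$ selects the endpoint, except within $o(w)$ of $\Delta=\Lambda/2$.

The quantity $(h/g)^2$ is nondecreasing in $g$ and avoids all intermediate values. It must therefore jump at one point $g_c$, where $E_{\rm can}$ has a kink. Monotonicity extends the bounds on $\theta^2$ to the remaining values of $g$.

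(b) Here $\Lambda\ge cw$. A point where $\ell$ is within $o(w)$ of its minimum lies within $o(1)$ of the minimizer.

(c) Direct substitution gives

$$
\ell(x,\mu_0)-\ell(x_0)=\frac{(x-x_0)^2}{16}\Big[2\Lambda-\nu^2u^2\,\frac{1-x}{1+x}\Big]. \tag{9}
$$

The bracket is smallest at $x=0$, where it equals $(6-5\nu^2)u^2-1/z$.

If $\kappa>\kappa_2$, then $x_0$ is the unique minimizer, and Theorem 2 gives $\theta^2$ and the energy. As a function of $\mu/u$, the limit of $(E_{\rm gc}-e_*)/u^2$ has zero derivative at $\mu_0/u$. Concavity in $\mu$ then gives $m=o(u)$.

If $\kappa<\kappa_2$, Eq. (9) gives $\ell(0,\mu)\le\ell(x_0)-cu^2$ for $|\mu-\mu_0|\le c'u$, with $c'$ small. For the other $\mu=O(u)$ we use $\ell(x_0,\mu)\le\ell(x_0)-c(\mu-\mu_0)^2$. Finally, Theorem 2 shows that $E_{\rm gc}(\pm Cu)<E_{\rm gc}(0)$ for large $C$. By concavity, the maximum of $E_{\rm gc}$ lies in $|\mu|\le Cu$. ∎

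### C. Comparison with earlier results

In the original units, the two thresholds are

$$
\frac{t_1}{U_0}=\frac{z^{-3/2}}{\sqrt{6(n+1)^2-4}},\qquad \frac{t_2}{U_0}=\frac{z^{-3/2}}{\sqrt{6(n+1)^2-5}} .
$$

The transition is direct for $t<t_1$. For $t_1<t<t_2$ the intermediate region is PS in the sense of Refs. [4,5], and for $t>t_2$ it is a stable SS.

Both thresholds vanish faster than the mean-field scale $U_0/z$, which is why Theorem 1 contains only the last regime. A first-order line like that of Ref. [4] thus exists in the quantum model at large $z$, but it is produced by fluctuations that mean-field theory omits.

The ratio $t_2/t_1$ is $\sqrt2$ at $\rho=1/2$ and only $\sqrt{20/19}$ at $\rho=3/2$. This is qualitatively consistent with QMC, which finds PS at the first density and a stable SS at the second [5].

Setting $z=4$ is an uncontrolled extrapolation. It places the end of the direct line at $U_\infty/U_0\approx0.43$ for $\rho=1/2$ and $0.24$ for $\rho=3/2$. Reference [5] resolves an intermediate region above roughly $0.6$ and $0.3$. A stable SS at $\rho=1/2$ would require $u>1/2$, where an expansion in $u$ is no longer reliable.

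## V. Conclusions

At half-integer filling and strong repulsion, the order of the SF-CDW transition is fixed by the sign of $\Lambda=(3-2\nu^2)u^2-1/2z$. Mean-field theory keeps only the first term and always gives a stable SS. The quantum model at large $z$ has a first-order transition, then a PS region, then a stable SS as the tunneling grows.

The quantum results have two limitations. They are asymptotic in $z$, and do not prove that the transition is first order at $z=4$. They also identify phases through the imbalance and the coherence (8), up to $o(1)$. The jump in Theorem 3(a) is a true discontinuity at finite large $z$. However, we have not excluded further transitions with vanishingly small changes of $\theta$, nor proved off-diagonal long-range order or a charge gap.

## Appendix A: Reduction to a staggered field

The inequality $-g\Phi^2\le-h\Phi+h^2/4g$ gives the upper bounds in Eq. (2).

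For the lower bounds, measure $K\Phi$ in a ground state with the Kraus operators $(\pi K)^{-1/4}e^{-(K\Phi-y)^2/2K}$, which conserve particle number. A hop changes $K\Phi$ by 2, so on average the measurement multiplies the kinetic energy by $e^{-1/K}$. The density is bounded because $K\Phi^2\le\sum_i(2W_i+\frac14)$. The total energy therefore changes by a bounded amount. For the outcome $y$, put $h=2gy/K$. Then

$$
-gK\Phi^2=-hK\Phi+\frac{Kh^2}{4g}-\frac gK(K\Phi-y)^2,
$$

and the last term has mean $-g/2$.

The bound $W/2u-hs\ge-|h|/2-uh^2$ shows that the minimizing fields are bounded uniformly in $z$ and $L$. The energies per site are concave in $h$, so they converge locally uniformly. This proves Eq. (2).

The energies (2) are concave in $g$. Hence every limit point of $-\langle\Phi^2\rangle$ lies between their one-sided $g$-derivatives. These derivatives equal $-h^2/4g^2$ at the extreme minimizers.

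## Appendix B: Proof of Proposition 1

Fix a small $\varepsilon>0$. Constants $C_\varepsilon$ may depend on $\varepsilon$, and all estimates are uniform in $L$.

In the notation of Sec. III A, the vector $\xi$ adds at least $\langle\xi|W|\xi\rangle/2u-C\langle\xi|W|\xi\rangle^{1/2}$ to $F$ near the minimum, and likewise for $\xi'$. So $e_{\rm mf}$ is within $O(u)$ of its hard-core value. Since increasing $u$ lowers $H(h)$, we may assume $u\ge z^{-2}$.

### 1. Removing the collective modes

Measurements are a known way to reach nearly product states on graphs of high degree [14]. Here we measure only an exponentially small fraction of the modes.

Let $\delta=z^{-1/4}$, and let $\Pi$ project on the eigenvalues of $\Gamma$ of modulus greater than $\delta$. These eigenvalues are averages of $d$ independent cosines of mean zero. Hoeffding's inequality gives $\pi_z:=\Pi_{ii}\le2e^{-\sqrt z/4}$.

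Put $G=\Gamma(1-\Pi)$. It is an odd function of $\Gamma$, so it connects only opposite sublattices. It satisfies

$$
G_{ii}=0,\qquad\|G\|\le\delta,\qquad\sum_jG_{ij}^2\le\frac1z,\qquad\sum_j(G-\Gamma)_{ij}^2\le\pi_z .
$$

Choose a real orthonormal basis of the range of $\Pi$. In a ground state of $H(h)$, measure the position quadratures $\hat q$ of these modes with Kraus operators $\pi^{-1/4}e^{-(\hat q-y)^2/2}$. Then measure the momentum quadratures in the same way.

Averaged over outcomes, this displaces $a_i$ by a circular complex Gaussian variable of variance $\pi_z/2$. The ground-state density is bounded, so the mean energy rises by at most $CK\pi_z/u$. The final quadratures differ from the recorded outcomes by mean squares $1$ and $\frac12$. With $\tilde b=b-\langle b\rangle$, the average of $\langle\tilde b^\dagger\Pi\tilde b\rangle$ is therefore at most $K\pi_z/4$. Both errors are $o(K/z)$.

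Choose an outcome for which the sum of the energy and $\langle\tilde b^\dagger\Pi\tilde b\rangle$ does not exceed its average. Call the resulting state $\psi$ and its one-site states $\sigma_i$. Define

$$
D=F-e_{\rm mf}\ge0,\qquad\mathcal D=\frac2z\sum_{\langle ij\rangle}D(\sigma_i,\sigma_j).
$$

Since $\Gamma\le G+\Pi$, the ground-state energy $E$ of $H(h)$ satisfies

$$
E\ge Ke_{\rm mf}+\mathcal D-\langle\tilde b^\dagger G\tilde b\rangle_\psi-o(K/z). \tag{B1}
$$

### 2. Stability of the mean-field minimum

We use the same letter for a unit vector and its projector. Let $P$ be a top eigenvector of $\sigma$ and $Q=1-P$. If $\langle W\rangle_P\le\frac12$, let $\chi$ be the unit vector of $\mathcal T$ orthogonal to $P$, and put

$$
R=Q-\chi,\qquad k=\omega\chi+\varepsilon^{-2}R(1+\hat n)R .
$$

**Lemma.** *There is $\eta>0$ such that, if $u$, $|\mu|$ and $D(\sigma,\sigma')$ are below $\eta$, both top eigenvectors have $\langle W\rangle\le\frac12$, and*

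$$
\langle k\rangle_\sigma+\langle k'\rangle_{\sigma'}\le2(1+\varepsilon)D,\qquad
\big|\langle\chi\chi'|b^\dagger b'+b'^\dagger b|PP'\rangle\big|\le\frac{1+x_h}2+\varepsilon .
$$

*Proof.* Take any sequence with $u,\mu,D\to0$ and $h$ convergent. By Eq. (4), $\langle W\rangle\to0$. Along a subsequence the states and their moments $\langle b\rangle,\langle s\rangle$ converge to a minimizer of Eq. (5). The limits are pure, so $P$ and $P'$ converge to them, with $\langle W\rangle\to0$. In the limit the matrix element has modulus $(1+x_h)/2$, as one reads off from Eq. (C1) below.

Let $\lambda,\lambda'\to1$ be the top eigenvalues. Extend $D$ bilinearly to unnormalized states. Its positivity gives

$$
D(\sigma,\sigma')\ge\lambda' D(Q\sigma Q,P')+\lambda D(P,Q'\sigma'Q').
$$

It thus suffices to show that eventually $\langle k\rangle_\varphi\le(2+\varepsilon)D(\varphi,P')$ for all unit vectors $\varphi\perp P$.

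Suppose a sequence $\varphi$ violates this. Since $k\le C_\varepsilon(1+\hat n)$, Eq. (4) forces $\langle W\rangle_\varphi\to0$. Then $\varphi$ approaches $\chi$ up to a phase, and $\langle k\rangle_\varphi\to\omega$. But the local gap is $\omega$, so $\liminf2D(\varphi,P')\ge\omega$. This is a contradiction. ∎

Call a site *regular* if $\langle W\rangle_{P_i}\le\frac12$ and $\langle k_i\rangle\le\eta$. On every bond, the sum of $\langle k\rangle$ over its regular endpoints is at most $2(1+\varepsilon)D$. This follows from the lemma if $D<\eta$, and from the definition otherwise.

A bond with an irregular endpoint $i$ has $D\ge\eta/3$ by the lemma. Equation (4) then gives $1+\langle\hat n_i\rangle\le C_\varepsilon D$.

On irregular sites, redefine $P_i=|n\rangle$, $\chi_i=0$ and $R_i=Q_i=1-P_i$. Summing over bonds gives

$$
\sum_{\rm reg}\langle k_i\rangle\le(1+\varepsilon)\mathcal D,\qquad K_{\rm irr}\le C_\varepsilon\mathcal D,\qquad
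\mathcal N:=\sum_i\langle Q_i(1+\hat n_i)Q_i\rangle\le C_\varepsilon\mathcal D, \tag{B2}
$$

where $K_{\rm irr}$ is the number of irregular sites.

### 3. Reduction to two levels per site

Put $B_i=b_i-\langle b\rangle_{P_i}$. Since $P_iB_iP_i=0$, we have $\sum_i|\langle B_i\rangle|^2\le C\mathcal N$. Replacing $\tilde b$ by $B$ in Eq. (B1) therefore costs at most $C\delta\mathcal N$. Split $B=M+S$ on each site, with

$$
M=\chi BP+PB\chi,\qquad S=QBQ+RBP+PBR .
$$

Let $A$ be any of $B,B^\dagger,M,M^\dagger$, and let $Y_i=\sum_jG_{ij}A_j$. We claim that there are operators $T_i\ge0$, not acting on site $i$, such that

$$
Y_i^\dagger Y_i\le\frac Cz+T_i,\qquad\sum_i\langle T_i\rangle\le C\delta^2\mathcal N. \tag{B3}
$$

To see this, split $A_j=A_jQ_j+A_jP_j$. For the first part, use $\|G\|\le\delta$ directly. For the second part, operators on different sites commute, so $Y_i^\dagger Y_i\le Y_iY_i^\dagger+C\sum_jG_{ij}^2$. Because $A_jP_j=Q_jA_jP_j$, we also have $\sum_iY_iY_i^\dagger\le C\delta^2\sum_jQ_j$. This proves (B3). Summing over the four choices of $A$, we may use one $T_i$ for all of them.

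The difference $\langle B^\dagger GB\rangle-\langle M^\dagger GM\rangle$ consists of two sums $\sum_i\langle S_i^\dagger Y_i\rangle$, one of them conjugated. Here $Y_i$ commutes with all operators on site $i$. By Cauchy-Schwarz and (B3),

$$
|\langle S_i^\dagger Y_i\rangle|\le C\langle Q_i(1+\hat n_i)Q_i\rangle^{1/2}\Big(\frac{\langle Q_i\rangle}z+\langle T_i\rangle\Big)^{1/2}+C\langle R_i\rangle^{1/2}\Big(\frac1z+\langle T_i\rangle\Big)^{1/2}.
$$

The first term sums to at most $C\delta\mathcal N$. For the second, use $\sum_{\rm reg}\langle R_i\rangle\le2\varepsilon^2\mathcal D$ on regular sites, and $\langle R_i\rangle\le1$ with (B2) on irregular ones. The result is

$$
\langle\tilde b^\dagger G\tilde b\rangle\le\langle M^\dagger GM\rangle+C\varepsilon\Big(\mathcal D+\frac Kz\Big)+C_\varepsilon\delta\,\mathcal D. \tag{B4}
$$

### 4. Completing the square

Let $c_i=|P_i\rangle\langle\chi_i|$, so that $c_i^\dagger c_i=\chi_i$ and $M_i$ is a bounded combination of $c_i$ and $c_i^\dagger$. Since $G_{ii}=0$, the number-conserving part of $M^\dagger GM$ is at most $C\delta\sum_i\chi_i$. The rest is

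$$
\frac12\sum_{ij}\big(V_{ij}c_i^\dagger c_j^\dagger+\text{h.c.}\big),\qquad V_{ij}=G_{ij}\langle\chi_i\chi_j|b_i^\dagger b_j+b_j^\dagger b_i|P_iP_j\rangle,
$$

and $\|V\|\le C\delta$.

For $\omega'\ge\frac12$, expand $\sum_iO_i^\dagger O_i\ge0$ with $O_i=\omega'c_i-\frac12\sum_jV_{ij}c_j^\dagger$. Reordering $c_jc_l^\dagger$ as in the proof of (B3) gives

$$
M^\dagger GM\le(\omega'+C\delta)\sum_i\chi_i+\frac1{4\omega'}\sum_{ij}|V_{ij}|^2 . \tag{B5}
$$

In the last sum, replacing $G$ by $\Gamma$ costs $o(K/z)$. At most $C_\varepsilon z\mathcal D$ bonds have $D\ge\eta/3$, and the lemma applies to all others. Hence

$$
\sum_{ij}|V_{ij}|^2\le\frac Kz\Big[\frac{(1+x_h)^2}4+C\varepsilon+o(1)\Big]+\frac{C_\varepsilon\mathcal D}z .
$$

Now take $\omega'=(1-C'\varepsilon)\omega$ with $C'$ a large constant. By (B2), $\omega\sum_i\langle\chi_i\rangle\le(1+\varepsilon)\mathcal D$. For large $z$, the terms proportional to $\mathcal D$ in (B4) and (B5) therefore add up to at most $\mathcal D$. Equation (B1) becomes

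$$
\frac EK\ge e_{\rm mf}-\frac1z\Big[\frac{(1+x_h)^2}{16\omega}+C\varepsilon+o(1)\Big].
$$

Since $\varepsilon$ is arbitrary, Proposition 1 follows. ∎

## Appendix C: Proof of Proposition 2

We apply commuting two-site gates to a product state, a construction known from quantum approximation algorithms [15].

Let $P,P'$ be the pair that attains $f(x,\mu)$. On each site take $\chi=p_\downarrow|n+1\rangle-p_\uparrow|n\rangle$, which is orthogonal to $P$. Let $\mathsf X,\mathsf Y,\mathsf Z$ be the Pauli matrices in the basis $(P,\chi)$. Act on the product state with

$$
\exp\Big[\frac{i\gamma}2\sum_{\langle ij\rangle}\mathsf X_i\mathsf Y_j\Big],\qquad i\text{ even},\ j\text{ odd},\qquad\gamma=\frac{1+x}{2z}.
$$

The gates commute and the lattice has no triangles. For neighbouring sites this gives exactly

$$
\langle\mathsf Z_i\rangle=\cos^z\gamma,\qquad\langle\mathsf Z_i\mathsf Z_j\rangle=\cos^{2z-2}\gamma,\qquad\langle\mathsf Y_i\mathsf Y_j\rangle=-\langle\mathsf X_i\mathsf X_j\rangle=\sin\gamma\cos^{z-1}\gamma .
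$$

All other one-site and bond expectations of Pauli operators vanish, because the state is real and invariant under $\prod_i\mathsf Z_i$. Each expectation differs from its product-state value by $O(1/z)$.

At $u=\mu=0$ one has $\tau=0$, and on each site

$$
b=\tfrac12(X\mathsf Z-Z\mathsf X+i\mathsf Y),\qquad s=\tfrac12(Z\mathsf Z+X\mathsf X). \tag{C1}
$$

At $g=1$ the energy per site is therefore

$$
-\frac14\Big[(1-x)\cos^{2z-2}\gamma+(1+x)\sin\gamma\cos^{z-1}\gamma+x\cos^{2z}\gamma\Big]=-\frac14-\frac{(1+x)^2}{16z}+O(z^{-2}).
$$

The density shifts of the two sublattices cancel.

For small $(u,\mu,g-1)$, the compressions of $b$ and $s$ to $\mathrm{span}(P,\chi)$ differ from Eq. (C1) by $o(1)$. The compression of $W/u$ is $O(u)$, since $W\chi=0$ and $\langle W\rangle_P=O(u^2)$. Relative to the product state, the energy thus changes by $-(1+x)^2/16z+o(1/z)$ and the density by $o(1/z)$. ∎
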